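\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\B{\mathcal{B}}
\def\A{\mathcal{A}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dfc}{\mathrm{def}}

\begin{document}

\title{\bf A sharp quantitative isoperimetric inequality for the Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi$ be a standard Brownian motion in $\R^d$ and let $(D_s)_{s\le t}$ be open sets. Peres and Sousi proved that the expected volume of $W=\cup_{s\le t}(\xi(s)+D_s)$ is at least that of the sausage $W^*$ built from centered balls of the same volumes. We show that the difference controls the square of the expected volume of $(z+W^*)\setminus W$, for a single deterministic $z$. The sets may depend on time arbitrarily, provided their volumes are bounded away from $0$ and $\infty$. When the volume is constant, we obtain a quadratic remainder of the optimal order in $t$, for all $t>0$ and $d\geq1$. We also determine all cases of equality, and we answer in the negative the question of Peres and Sousi on stochastic domination.
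\newline
\newline
\emph{Keywords and phrases.} Brownian motion, Wiener sausage, rearrangement inequality, stability.
\newline
\emph{MSC subject classifications.} 60J65, 26D15, 49Q20, 35K05.
\end{abstract}

\section{Introduction}

Let $(\xi(s))_{s\geq0}$ be a standard Brownian motion in $\R^d$, $d\ge1$, and let $t>0$. Given open sets $(D_s)_{s\le t}$, define $r_s$ by $\vol(\B(0,r_s))=\vol(D_s)$, where $\B(x,r)$ is the open ball with center $x$ and radius $r$. We assume that $r_s>0$ for all $s$ and that $\sup_s r_s<\infty$. Put
\[
W=\bigcup_{s\le t}(\xi(s)+D_s),\qquad W^*=\bigcup_{s\le t}\B(\xi(s),r_s),\qquad
\delta=\E[\vol(W)]-\E[\vol(W^*)].
\]

Peres and Sousi \cite[Theorem~1.1]{PS} proved that $\delta\ge0$. Drewitz, Sousi and Sun \cite{DSS} extended this to L\'evy processes and soft traps, and Dareiotis \cite{Dar} gave an approach through parabolic equations.

For a fixed set, the limit $t\to0$ of this inequality is the classical isoperimetric inequality. For $d\geq 3$, the limit $t\to\infty$ is the isocapacitary inequality. Both limits are known in sharp quantitative form, by Fusco, Maggi and Pratelli \cite{FMP} and by De Philippis, Marini and Mukoseeva \cite{DMM}. Our main result is a sharp quantitative form of the inequality itself, at a fixed time and for sets that vary with time.

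\begin{theorem}\label{thm:main}
Let $0<a\le b$. There is $c=c(d,t,a,b)>0$ such that, whenever $a\le r_s\le b$ for all $s\le t$,
\[
\E[\vol(W)]\ \ge\ \E[\vol(W^*)]+c\,\inf_{z\in\R^d}\Big(\E\big[\vol\big((z+W^*)\setminus W\big)\big]\Big)^2 .
\]
\end{theorem}

As in \cite{PS}, neither $D_s$ nor $r_s$ has to be measurable in $s$. Since
\[
\E[\vol(W\triangle(z+W^*))]=2\,\E[\vol((z+W^*)\setminus W)]+\delta,
\]
the expected symmetric difference is at most $C\sqrt\delta+\delta$ for a suitable $z$.

The equality cases require no lower bound on the radii. Let $\bar r_s=\lim_{\epsilon\downarrow0}\sup\{r_\sigma:\sigma\in[0,t],\,|\sigma-s|<\epsilon\}$.

\begin{theorem}\label{thm:equal}
We have $\delta=0$ if and only if there is $z\in\R^d$ such that $D_s\subset\B(z,\bar r_s)$ for all $s\le t$.
\end{theorem}

When the volume is constant we can also determine the dependence on $t$. By scaling we may take $r_s=1$. Set $\kappa(t)=\sqrt t$ for $t\le1$, and for $t\ge1$ set
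\[
\kappa(t)=1\quad(d=1),\qquad \kappa(t)=\frac{t}{(1+\log t)^2}\quad(d=2),\qquad \kappa(t)=t\quad(d\ge3).
\]
For an interval $I\subset[0,t]$ let
\[
\A(I)=\inf_{z\in\R^d}\int_I\vol(D_s\triangle\B(z,1))^2\,ds,
\]
where the upper integral is used if the integrand is not measurable.

\begin{theorem}\label{thm:uniform}
There is $c>0$, depending only on $d$, with the following property. If $r_s=1$ for all $s\le t$ and $\mathcal P$ is a partition of $[0,t]$ into intervals of length at most $1$, then
\[
\delta\ \ge\ c\,\frac{\kappa(t)}{t}\sum_{I\in\mathcal P}\A(I).
\]
In particular, if $D_s=D$ for all $s$, then $\delta\ge c\,\kappa(t)\inf_z\vol(D\triangle\B(z,1))^2$ for every $t>0$.
\end{theorem}

For $D_s=\B(f(s),1)$, the quantity $\A(I)$ is comparable to $\inf_z\int_I\min\{1,|f(s)-z|^2\}\,ds$. So the theorem also bounds from below the volume gained by adding a drift $f$.

\begin{proposition}\label{prop:sharp}
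For every $d$ and $t$, the exponent $2$ in Theorems~\ref{thm:main} and~\ref{thm:uniform} cannot be lowered. Moreover, there is a fixed set $D$, at positive distance from all balls, for which $\delta\le C\kappa(t)$ for all $t>0$.
\end{proposition}

A different strengthening was proposed in \cite[Section~5, item~2]{PS}, namely that $\vol(W)$ stochastically dominates $\vol(W^*)$. This is false.

\begin{proposition}\label{prop:dom}
For every $d\ge1$ there are $t$, $(D_s)$ and $\alpha$ such that $\P(\vol(W)\ge\alpha)<\P(\vol(W^*)\ge\alpha)$.
\end{proposition}

\begin{remark}
For $d\ge3$ and a fixed bounded open set, dividing by $t$ in Theorem~\ref{thm:uniform} and letting $t\to\infty$ recovers the inequality of \cite{DMM} for Newtonian capacity, which we do not use. The quantitative isoperimetric inequality is an input, in the strong form of Fusco and Julin \cite{FJ}.
\end{remark}

\begin{remark}
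Applying a quantitative isoperimetric inequality to level sets is an old idea; see Hansen and Nadirashvili \cite{HN}. Guerra, Machado and Ramos \cite{GMR} reached the sharp exponent in the Faber--Krahn inequality along these lines, by also controlling the speed of the level sets. Fractional versions appear in \cite{GNR,Frac}. Step~2 in the proof of Proposition~\ref{prop:local} is in the same spirit. Those works concern stationary problems for one set. Here we must also tie together the centers at different times and reach obstacles that have no regularity in time.
\end{remark}

Section~\ref{sec:prelim} sets up a comparison principle taken from \cite{DSS}. Section~\ref{sec:local} shows that if a hitting probability nearly saturates this comparison, then its level sets are nearly concentric balls. Theorems~\ref{thm:main} and~\ref{thm:equal} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}, and the two propositions in Section~\ref{sec:examples}. Section~\ref{sec:conclusion} lists some questions.

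\section{Rearrangement inequalities and hitting probabilities}\label{sec:prelim}

We may assume that $\E[\vol(W)]<\infty$. Under $\P_x$ let $X$ be a Brownian motion started at $x$. Let $P_\sigma$ be its semigroup and let $\Q=\int\P_x\,dx$. Taking $X=x-\xi$ gives
\[
\E[\vol(W)]=\Q(X_s\in D_s\text{ for some }s\le t).
\]
We use three standard facts.
\begin{itemize}
\item $\Q$ is invariant under time reversal. Hence $\delta$ does not change if $(D_s)$ is replaced by $(D_{t-s})$.
\item The event above is a union of open subsets of a separable path space, so countably many times $s$ suffice. This settles measurability and allows approximation by finitely many times.
\item The process $|X|$ is Markov and stochastically monotone. Its values at finitely many times are therefore nondecreasing functions of independent variables. By Harris' inequality, increasing events for $|X|$ are positively correlated.
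\end{itemize}

For an integrable $g:\R^d\to[0,1]$, let $g^*$ be its symmetric decreasing rearrangement and let
\[
H_g(r)=\int_{|x|>r}g^*=\inf\Big\{\int_{E^{\mathrm c}}g:\ \vol(E)=\vol(\B(0,r))\Big\}.
\]
We write $g\succeq\hat g$ if $H_g\ge H_{\hat g}$ on $[0,\infty)$. Radial functions are identified with their profiles. Suppose that $g\succeq\hat g$, that $\hat g$ is symmetric decreasing, and that $\psi\ge0$ is bounded, radial and nondecreasing. Then Fubini's theorem gives
\begin{equation}\label{eq:pair}
\int\psi\,(g^*-\hat g)\ \ge\ \int_0^\infty(H_g-H_{\hat g})(r)\,d\psi(r)\ \ge\ 0.
\end{equation}
For $s\le s'$ define
\[
T^D_{s,s'}g(x)=1-\E_x\big[(1-g(X_{s'-s}))\,\1(X_{s'-\sigma}\notin D_\sigma\text{ for all }\sigma\in[s,s'])\big],
\]
and define $T^B_{s,s'}$ in the same way from the balls $\B(0,r_\sigma)$. The next lemma and its proof are essentially those of \cite[Section~2]{DSS}. Empty sets $D_\sigma$ are allowed in it.

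\begin{lemma}\label{lem:comp}
If $\hat g$ is symmetric decreasing and $g\succeq\hat g$, then $T^B_{s,s'}\hat g$ is symmetric decreasing and $T^D_{s,s'}g\succeq T^B_{s,s'}\hat g$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By monotone convergence we may assume that only finitely many $D_\sigma$ are nonempty. Then $T^D$ is a composition of maps $g\mapsto P_\sigma g$ and $g\mapsto\max(g,\1_{D_\sigma})$. The corresponding maps for balls preserve symmetric decreasing functions.

If $\vol(E)=\vol(\B(0,r))$, then the Riesz rearrangement inequality and \eqref{eq:pair} give
\[
\int_{E^{\mathrm c}}P_\sigma g\ge\int(1-P_\sigma\1_{\B(0,r)})\,g^*\ge\int(1-P_\sigma\1_{\B(0,r)})\,\hat g=H_{P_\sigma\hat g}(r).
\]
For the second map and $r\ge r_\sigma$, the value $H_g(r)$ can only increase, while $H_{\hat g}(r)$ is unchanged. The case $r<r_\sigma$ follows, since both new rearrangements equal $1$ on $\B(0,r_\sigma)$.
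\end{proof}

We introduce the hitting probabilities
\[
u(s)=T^D_{0,s}0,\qquad v(s)=T^B_{0,s}0,\qquad w(s,x)=\P_x(|X_{\sigma-s}|<r_\sigma\text{ for some }\sigma\in[s,t]).
\]
Then $u(s)=1$ on $D_s$, $u(s)\succeq v(s)$ and $\delta=\int(u(t)-v(t))$. By the Markov property, $u(t)=T^D_{s,t}u(s)\succeq T^B_{s,t}u(s)^*$. Also $\int T^B_{s,t}g=\int w(s)+\int(1-w(s))g$. So \eqref{eq:pair} yields
\begin{equation}\label{eq:deltaH}
\delta\ \ge\ \int_0^\infty\big(H_{u(s)}-H_{v(s)}\big)(r)\,d(1-w(s,r))\qquad\text{for every }s\le t.
\end{equation}

If the set $D_s$ is omitted in the definition of $u(s)$, we get a lower semicontinuous function of $(s,x)$. It equals $u(s,\cdot)$ a.e.\ except at the countably many jumps of $s\mapsto\int u(s)$. We use this version in space-time integrals.

\begin{lemma}\label{lem:weak}
We have $\nabla u\in L^2((0,t)\times\R^d)$. Let $F(s,y)$ be smooth on $(0,t)\times[0,1]$ with $F(s,0)=0$ and $F_y\ge0$. Let $g\ge0$ be smooth and bounded on $\R^d$, with bounded derivatives. Then, in the sense of distributions,
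\[
\frac{d}{ds}\int gF(s,u)\ \ge\ \int\Big(gF_s(s,u)+\tfrac12F(s,u)\Delta g-\tfrac12\,gF_{yy}(s,u)|\nabla u|^2\Big).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Since $u(s+\sigma)\ge P_\sigma u(s)$, a space-time mollification $u_\epsilon$ satisfies $\partial_su_\epsilon\ge\frac12\Delta u_\epsilon$. Multiplying by $1-u_\epsilon$ and integrating gives $\iint|\nabla u_\epsilon|^2\le2\int u(t)$. Hence $\nabla u\in L^2$ and $\nabla u_\epsilon\to\nabla u$ in $L^2$ on compact time intervals. Now multiply by $gF_y(s,u_\epsilon)$, integrate by parts and let $\epsilon\to0$.
\end{proof}

Let $\Pi(m)$ be the perimeter of a ball of volume $m$, and let $\dfc(E)=\Per(E)-\Pi(\vol(E))$.

\begin{theorem}[\cite{FMP,FJ}]\label{thm:FJ}
Suppose that $\vol(E)=\vol(\B(0,R))$ with $1/K\le R\le K$. Then there is $y\in\R^d$ such that
\[
\vol(E\triangle\B(y,R))^2+\int_{E\triangle\B(y,R)}\min\{1,\big||x-y|-R\big|\}\,dx\le C(d,K)\,\dfc(E).
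\]
\end{theorem}

For $d\geq2$, \cite{FJ} bounds the first term together with $\int_{\partial^*E}|\nu_E-\frac{x-y}{|x-y|}|^2$, where $\nu_E$ is the outer normal. By the divergence theorem, half of this integral equals
\[
\dfc(E)+(d-1)\int_{E\triangle\B(y,R)}\big||x-y|^{-1}-R^{-1}\big|\,dx,
\]
which gives the second term. For $d=1$, either $E$ is an interval or $\dfc(E)\ge2$.

We will need to change the center from $y$ to a given $z$. Let $\epsilon=\min\{1,|y-z|\}$, which is at most $C\,\vol(\B(y,R)\triangle\B(z,R))$. The integral in Theorem~\ref{thm:FJ} increases by at most $\epsilon\,\vol(E\triangle\B(y,R))+C\epsilon^2$. Therefore, for every $z$,
\begin{equation}\label{eq:FJ}
\int_{E\triangle\B(z,R)}\min\{1,\big||x-z|-R\big|\}\,dx\le C\big(\dfc(E)+\vol(E\triangle\B(z,R))^2\big).
\end{equation}

\section{Level sets of the hitting probability}\label{sec:local}

The following lemma carries information from one level set to another.

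\begin{lemma}\label{lem:ray}
Let $0<R_1<R_2$ and let $\rho\in W^{1,1}_{\rm loc}(\R^d)$ satisfy $\vol\{\rho<R_2\}<\infty$. Then for every $z$,
\begin{align*}
\vol(\{\rho\le R_1\}\setminus\B(z,R_1))&\le\vol(\{\rho<R_2\}\setminus\B(z,R_2))\\
&\quad+(R_2/R_1)^{d-1}\int_{\{R_1<\rho<R_2\}}(|\nabla\rho|-1)^+.
\end{align*}
\end{lemma}

\begin{proof}[\textbf{Proof}]
On almost every ray from $z$, the function $\rho$ is a locally absolutely continuous function of the distance $r>0$, and the sets
\[
A=\{r>R_1:\rho\le R_1\},\qquad A'=\{r>R_1:R_1<\rho<R_2\}
\]
have finite length. Write $|\cdot|$ for length and let $\epsilon=\int_{A'}(|\rho'|-1)^+$. If $A\ne\emptyset$, then $\rho$ takes every value in $(R_1,R_2)$ on $A'$, and so $R_2-R_1\le|A'|+\epsilon$. Since $A$ and $A'$ are disjoint, we get in all cases
\[
|A\cap(R_1,R_2)|\le|A'\cap(R_2,\infty)|+\epsilon.
\]
It follows that $\int_Ar^{d-1}dr\le\int_{(A\cup A')\cap(R_2,\infty)}r^{d-1}dr+R_2^{d-1}\epsilon$. Now integrate over the rays.
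\end{proof}

We compare $u$ with a radial reference solution $V$ on a space scale $h\in(0,1]$. Fix $K\ge1$ and $0<4\lambda<\theta\le1$. Let $I\subset J\subset(0,t)$ be compact intervals such that $|I|$ and $\mathrm{dist}(I,\partial J)$ are at least $h^2/K$, and $|J|\le Kh^2$. Let $\tau_-\in\{-2,0\}$ and let $R(s,\tau)$ be smooth on $J\times[\tau_-,4]$. We assume the following for $s\in J$.
\begin{itemize}
\item[(a)] $V(s,\cdot):\R^d\to[0,1]$ is symmetric decreasing and $V(s,R(s,\tau))=\theta-\lambda\tau$. On $\{|x|\ge R(s,\tau_-)\}$, $V$ is a smooth solution of $\partial_sV=\frac12\Delta V$ with Gaussian decay at infinity.
\item[(b)] $1/K\le R\le K$, $R_\tau\ge h/K$, and $|\partial_s^i\partial_\tau^jR|\le Kh^{1-2i}$ for $1\le i+j\le2$.
\item[(c)] $u(s)\succeq V(s)$.
\item[(d)] If $\tau_-=0$, then $\theta=1$ and $\vol\{u(s)=1\}\ge\vol(\B(0,R(s,0)))$.
\end{itemize}
The case $\tau_-=-2$ will be used far from the obstacles, and the case $\tau_-=0$ next to them. Put $E(s,\tau)=\{u(s)\ge\theta-\lambda\tau\}$ and
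\[
\Theta=\frac1{\lambda h^4}\int_J\int_{R(s,\tau_-)}^{R(s,4)}\big(H_{u(s)}-H_{V(s)}\big)(r)\,dr\,ds .
\]

\begin{proposition}\label{prop:local}
There are $c,C>0$, depending only on $d$ and $K$, such that the following hold.
\begin{itemize}
\item[(i)] If $\Theta\le c$, there are $s\in I$ and $z\in\R^d$ with
\[
\int_0^1\Big(\dfc(E(s,\tau))+\vol\big(E(s,\tau)\triangle\B(z,R(s,\tau))\big)^2\Big)d\tau\le C\Theta.
\]
\item[(ii)] There is $z\in\R^d$ with $\displaystyle\int_I\min\big\{1,\vol\big(E(s,0)\setminus\B(z,R(s,0))\big)\big\}^2ds\le Ch^2\Theta$.
\end{itemize}
\end{proposition}

\begin{proof}[\textbf{Proof}]
We often omit $s$ from the notation. Let $U=(\theta-u)/\lambda$ and $U_0=(\theta-V)/\lambda$. Let $\rho=R(s,U)$, with $U$ truncated to $[\tau_-,4]$. The same construction applied to $U_0$ gives a truncation of $|x|$. Define
\[
m(\tau)=\vol(E(\tau)),\qquad m_0(\tau)=\vol(\B(0,R(\tau))),\qquad n=m-m_0,
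\]
\[
\Gamma(s,\tau)=\frac1\lambda\int\big(\min\{u,\theta-\lambda\tau\}-\min\{V,\theta-\lambda\tau\}\big)\,dx .
\]
Then $\Gamma_\tau=-n$ a.e. The identity $\int\min\{g,y\}=\min_r\big(H_g(r)+y\,\vol(\B(0,r))\big)$ and (c) give $0\le\lambda\Gamma(\tau)\le(H_u-H_V)(R(\tau))$. Hence
\begin{equation}\label{eq:Gamma}
\int_J\int_{\tau_-}^4\Gamma\,d\tau\,ds\le Ch^3\Theta .
\end{equation}
We claim that
\begin{equation}\label{eq:n}
\min\{n(\tau)^2/h,\ |n(\tau)|\}\le C\,\Gamma(\tau)\qquad\text{for }\max\{\tau_-,-1\}\le\tau\le3 .
\end{equation}
Indeed, $m$ is nondecreasing and $\partial_\tau m_0\le C_1h$. Put $l=\min\{1,|n(\tau)|/(C_1h)\}$. If $n(\tau)>0$, then $\Gamma(\tau)\ge\int_\tau^{\tau+l}n\ge l\,n(\tau)/2$. If $n(\tau)<0$, then $\Gamma(\tau)\ge-\int_{\tau-l}^\tau n\ge l\,|n(\tau)|/2$. In the latter case $\tau-l\geq\tau_-$, because when $\tau_-=0$ assumption (d) gives $|n(\tau)|\le C_1h\tau$.

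\emph{Step 1: an energy estimate.}
Take a smooth product cutoff $\beta(s,\tau)=\beta_1(s)\beta_2(\tau)\ge0$, equal to $1$ on $I\times[0,2]$ and supported in the interior of $J\times[-1,3]$, with $|\beta_s|\le Ch^{-2}$. Let $\chi=R_\tau^2\beta$, so that $|\chi_s|\le C$. Apply Lemma~\ref{lem:weak} with $g=1$ and
\[
F(s,y)=\frac1\lambda\int_{\tau_-}^4\chi(s,\tau)\min\{y,\theta-\lambda\tau\}\,d\tau .
\]
For $V$ the same formula holds with equality, by (a), since $F_y=0$ for $y\ge\theta-\lambda\tau_-$. Integrating in time and subtracting, we get
\begin{equation}\label{eq:energy}
\int_J\int\big(\chi(s,U)|\nabla U|^2-\chi(s,U_0)|\nabla U_0|^2\big)\,dx\,ds\le-2\iint\chi_s\Gamma\le C\iint\Gamma .
\end{equation}
We have $\chi|\nabla U|^2=\beta|\nabla\rho|^2$ and $|\nabla\rho|^2=(|\nabla\rho|-1)^2+2|\nabla\rho|-1$. Integrate this over $\{U>\tau_-\}$ and use the coarea formula. The inner integral on the left of \eqref{eq:energy} then equals
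\[
\int_{\{U>\tau_-\}}\beta(s,U)(|\nabla\rho|-1)^2dx+2\int\beta R_\tau\big(\Per(E(\tau))-\Pi(m_0)\big)d\tau+\int\beta_\tau n\,d\tau+\beta(\tau_-)n(\tau_-).
\]
The last term is nonnegative by (d). Since $m_0$ lies between two positive constants,
\[
\Per(E(\tau))-\Pi(m_0)\ge\dfc(E(\tau))+\Pi'(m_0)n-C\min\{n^2,|n|\},
\]
and the error is at most $C\Gamma$ by \eqref{eq:n}. The terms linear in $n$ add up to $\int qn\,d\tau$, where $q=\beta_\tau+2\beta R_\tau\Pi'(m_0)$. As $q(\tau_-)\ge0$ and $|q_\tau|\le C$,
\[
\int qn\,d\tau=q(\tau_-)\Gamma(\tau_-)+\int q_\tau\Gamma\,d\tau\ge-C\int\Gamma\,d\tau.
\]
Define
\[
e(s)=\frac1h\int_{\{0<U<2\}}(|\nabla\rho|-1)^2dx+\int_0^2\dfc(E(\tau))\,d\tau+\frac1h\int_{\tau_-}^4\Gamma\,d\tau .
\]
Combining the above with \eqref{eq:Gamma}, we have proved that
\begin{equation}\label{eq:e}
\int_Ie(s)\,ds\le Ch^2\Theta .
\end{equation}

\emph{Step 2: one center for all levels.}
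Fix $s\in I$ with $u(s)\in H^1$ and $e=e(s)<\infty$, and let $\eta=\eta(s)=\sqrt e+e$. Apply \eqref{eq:n} at a level in $[2,3]$ where $\Gamma\le he$. If $\tau_-=-2$ apply it also at such a level in $[-1,0]$; otherwise use (d). Since $m$ is monotone, this gives $|n|\le Ch(1+e)$ on $[0,2]$. In particular $\vol\{0<U<2\}\le Ch(1+e)$. By Cauchy--Schwarz and \eqref{eq:n},
\begin{equation}\label{eq:eik}
\int_{\{0<U<2\}}\big||\nabla\rho|^2-1\big|\,dx\le Ch\eta,\qquad\int_0^1|n|\,d\tau\le C\eta .
\end{equation}
We claim that there is $z(s)$ such that
\begin{equation}\label{eq:center}
\vol\big(E(\tau)\setminus\B(z(s),R(\tau))\big)\le C\eta\qquad\text{for all }\tau\in[0,1].
\end{equation}
Since $m(1)\le C(1+e)$, we may assume that $e$ is small. Choose $\tau_1\in(1,2)$ with $\dfc(E(\tau_1))+\Gamma(\tau_1)/h\le e$. Then $|n(\tau_1)|\le C\sqrt e$ by \eqref{eq:n}, and Theorem~\ref{thm:FJ} provides $z(s)$ for which \eqref{eq:center} holds at $\tau_1$. Lemma~\ref{lem:ray}, with $R_1=R(\tau)$ and $R_2=R(\tau_1)$, and \eqref{eq:eik} now give the claim.

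Note that
\begin{equation}\label{eq:sym}
\vol\big(E(\tau)\triangle\B(z(s),R(\tau))\big)\le C\eta+|n(\tau)|\qquad\text{for }\tau\in[0,1].
\end{equation}
If $e\le1$, then $|n|\le Ch$, so \eqref{eq:n} gives $\int_0^1n^2\le Ce$. Choosing $s$ with $e(s)\le C\Theta$ proves (i).

\emph{Step 3: one center for all times.}
Let $\Phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. For $|k|\le1/K$ and $\vartheta\in\R$, put $g(x)=1+\cos(k\cdot x+\vartheta)$ and $y(s)=\int g\,\Phi(U)$. Lemma~\ref{lem:weak} and \eqref{eq:eik} give
\begin{equation}\label{eq:y}
y'(s)\ge\frac12\int\Big(\Phi(U)\Delta g-g\,\frac{\Phi''(U)}{R_\tau(s,U)^2}\Big)dx-\frac{C\eta(s)}{h}.
\end{equation}
If $U$ is replaced by $U_0(s,\cdot-z)$ with $z$ fixed, then \eqref{eq:y} is an identity with no error term. In that case $y(s)$ becomes $N_0(s)+N_1(s)\cos(k\cdot z+\vartheta)$, where
\[
N_0=\int\Phi(U_0),\qquad N_1=\int\cos(k\cdot x)\Phi(U_0)\ge c,\qquad|N_1'|\le C/h.
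\]
The integrand in \eqref{eq:y} is a $Ch^{-2}$-Lipschitz function of the truncation of $U$ to $[0,1]$. By \eqref{eq:sym} and \eqref{eq:eik}, the truncations of $U$ and $U_0(s,\cdot-z(s))$ are within $C\eta(s)$ of each other in $L^1$. Writing $f(s)=\cos(k\cdot z(s)+\vartheta)$, we obtain
\[
|y-N_0-N_1f|\le C\eta,\qquad y'\ge N_0'+N_1'f-Ch^{-2}\eta .
\]
So $\tilde y=(y-N_0)/N_1$ satisfies $|\tilde y-f|\le C\eta$ and $\tilde y'\ge-Ch^{-2}\eta$. The second inequality no longer involves $z(s)$, whose measurability is therefore not needed. For $s<s'$ in $I$ outside a null set, it follows that
\[
f(s)-f(s')\le C\Big(\eta(s)+\eta(s')+h^{-2}\int_I\eta\Big).
\]
Taking the supremum over a countable dense set of pairs $(k,\vartheta)$ gives the same bound for $\min\{1,|z(s)-z(s')|\}$.

Part (ii) is trivial if $\Theta\ge1$. Otherwise \eqref{eq:e} gives $h^{-2}\int_I\eta\le C\sqrt\Theta$, and we take $z=z(s_0)$ for an $s_0$ outside the null set with $\eta(s_0)\le C\sqrt\Theta$. By \eqref{eq:center}, the integrand in (ii) is at most $C\min\{1,\eta(s)\}^2+C\Theta\le Ce(s)+C\Theta$. Now use \eqref{eq:e}.
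\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:equal}}\label{sec:main}

In this section $r_s\le b$ for all $s$ and $\min\{r_0,r_t\}\ge a$. Constants depend only on $d,t,a,b$. We first apply Proposition~\ref{prop:local} far from the balls, where $v$ is smooth. A supermartingale then carries the information back to the sets $D_s$.

\begin{lemma}\label{lem:far}
If $\delta\le c$, there are $z\in\R^d$, $s'\in[4t/5,9t/10]$ and an interval $L\subset[3b,C]$ of length at least $c$ such that
\[
\int_L\int_{|x|>r}\big(u(s',x+z)-v(s',x)\big)\,dx\,dr\le C\delta .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
On $(0,t)\times\{|x|>b\}$, the function $v$ is a radial nonincreasing solution of the heat equation. It lies between $P_s\1_{\B(0,a)}$ and the probability of hitting $\B(0,b)$ by time $t$. Such solutions form a compact family in $C^\infty_{\rm loc}$. Each has a strictly negative radial derivative, by the strong maximum principle applied to that derivative. So on compact subsets of $(0,t)\times(b,\infty)$, the derivatives of $v$ are bounded and $-v_r\ge c$, uniformly in $(r_s)$. In the same way $-w_r\ge c$ there.

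Take $V=v$, $h=1$, $\tau_-=-2$, $I=[4t/5,9t/10]$ and $J=[3t/4,19t/20]$. Take $\theta=5\lambda$, where $7\lambda=\min_{s\in J}P_s\1_{\B(0,a)}(3b)$. Then (a)--(d) hold with $3b\le R\le C$, and $\Theta\le C\delta$ by \eqref{eq:deltaH}. Let $s'$ and $z$ be given by Proposition~\ref{prop:local}(i). We assume $z=0$ and omit $s'$.

Let $L=[R(1/3),R(2/3)]$ and let $\psi(x)$ be the length of $L\cap[0,|x|]$. The quantity to be bounded is
\[
\int\psi\,(u-u^*)+\int_L(H_u-H_v)(r)\,dr.
\]
The second term is at most $C\delta$ by \eqref{eq:deltaH}. For the first, let $\B(0,R^*(\tau))$ have the volume of $E(\tau)$. Then $\int\psi(u-u^*)=\lambda\int q(\tau)\,d\tau$, where $\tau$ runs over an interval of length $1/\lambda$ and
\[
q(\tau)=\int_{E(\tau)}\psi-\int_{\B(0,R^*(\tau))}\psi=\int_{E(\tau)\triangle\B(0,R^*(\tau))}|\psi-\psi(R^*(\tau))| .
\]
Choose $\tau_1\in(0,1/6)$ and $\tau_2\in(5/6,1)$ at which the integrand of Proposition~\ref{prop:local}(i) is at most $C\delta$. For small $\delta$ we then have $c\le R^*(\tau_1)\le R(1/3)$ and $R(2/3)\le R^*(\tau_2)\le C$.

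On $[\tau_1,\tau_2]$, inequality \eqref{eq:FJ} bounds $q$ by a constant times that integrand. For $\tau<\tau_1$ we have $q(\tau)=\int_{E(\tau)}\psi\le q(\tau_1)$. For $\tau>\tau_2$ we have $q(\tau)=\int_{E(\tau)^{\mathrm c}}(\max\psi-\psi)\le q(\tau_2)$. Hence $\lambda\int q\le C\delta$.
\end{proof}

\begin{lemma}\label{lem:back}
Let $\delta\le c$ and let $z$ be as in Lemma~\ref{lem:far}. For $\epsilon>0$ put
\[
\varrho_s=\sup\{r\in[0,2b]:\vol(D_s\setminus\B(z,r))>\epsilon\},\qquad\sup\emptyset=0.
\]
Then for every $a'\in(0,b]$,
\[
\Q\big(|X_s|\ge\max\{r_s,a'\}\text{ for all }s\le t,\ \ |X_s|<\varrho_s\text{ for some }s\le2t/3\big)\le C\delta/\epsilon,
\]
where $C$ may also depend on $a'$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $z=0$. Fix a finite set $S\subset[0,2t/3]$ and let
\[
A=\{|X_s|\ge\max\{r_s,a'\}\text{ for all }s\le s',\ \ |X_s|<\varrho_s\text{ for some }s\in S\}.
\]
It suffices to bound $\Q(A)$ uniformly in $S$. For a finite set $T$ with $S\subset T\subset[0,s']$, define $u_T,v_T$ like $u,v$, keeping only the obstacles at times in $T$. Let
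\[
\zeta(s,x)=|x|^{1-d}\int_{|y|>|x|}(u_T-v_T)(s,y)\,dy .
\]
By Lemma~\ref{lem:comp}, $\zeta\ge0$. Between times of $T$ the function $u_T-v_T$ solves the heat equation, and a direct computation gives
\[
\partial_s\zeta=\tfrac12\Delta\zeta-\frac{d-1}{2|x|^2}\,\zeta\qquad(x\ne0).
\]
At a time $s\in T$, $u_T$ increases and $v_T$ changes only in $\B(0,r_s)$. So $\zeta$ can only jump upwards at points with $|x|\ge r_s$.

Suppose that $s\in S$ and $r_s\le r<\varrho_s$. Let $A_0=D_s\setminus\B(0,r)$, and let $\B(0,r')$ have the volume of $A_0\cup\B(0,r)$. Then
\[
\int_{|y|>r}u_T(s)\ge\vol(A_0)+H_{u_T(s)}(r')\ge\vol(A_0)+\int_{|y|>r'}v_T(s).
\]
Since $\vol(A_0)>\epsilon$, $v_T$ is symmetric decreasing and $v_T\le v$, we deduce that
\begin{equation}\label{eq:bdry}
r^{d-1}\zeta(s,r)\ge\int_{r<|y|<r'}(1-v_T(s))\ge\epsilon\,(1-v(s,r)).
\end{equation}

Condition on $X_{s'}=x$ and run time backwards from $s'$. Kill the path when $|X_s|<a'$, or when $s\in T$ and $|X_s|<r_s$. Then $e^{Cs}\zeta(s,X_s)$ is a nonnegative supermartingale. Stop it at the largest $s\in S$ with $|X_s|<\varrho_s$. The factor $1-v(s,X_s)$ in \eqref{eq:bdry} is the conditional probability that the path avoids the balls during $[0,s]$. Therefore
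\[
\zeta(s',x)\ge c\,\epsilon\,\Q(A\mid X_{s'}=x).
\]
Integrate over $\{|x|\in L\}$, and let $T$ increase so that $u_T(s')\to u(s')$ and $v_T(s')\to v(s')$ in $L^1$. Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:AL}
\Q(A,\ |X_{s'}|\in L)\le C\delta/\epsilon .
\end{equation}

It remains to remove the condition on $X_{s'}$. Apply the Markov property at the smallest $s\in S$ with $|X_s|<\varrho_s$. Say that the path survives as long as $|X_\sigma|\ge\max\{r_\sigma,a'\}$. Survival on $[s,s']$ and $\{|X_{3t/4}|\ge3b\}$ are increasing events, and the second has probability at least $c$. By Harris' inequality, the probability of surviving until a visit to $\{|x|=3b\}$ that occurs by time $3t/4$ is at least $c$ times the probability of survival on $[s,s']$. After that visit, with probability at least $c$ the path stays outside $\B(0,2b)$ until time $s'$ and has $|X_{s'}|\in L$. Thus $\Q(A,|X_{s'}|\in L)\ge c\,\Q(A)$, and \eqref{eq:AL} completes the proof.
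\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since $\E[\vol(W^*)]\le C$, we may assume that $\delta$ is small. Let $z$ be as above and let $\alpha_s=\vol(D_s\setminus\B(z,r_s))/C_0$. We choose $C_0\ge2$ so large that $\alpha_s\le b$ and the annulus with radii $r_s$ and $r_s+\alpha_s$ has volume at most $C_0\alpha_s/2$. Then
\begin{equation}\label{eq:alpha}
\alpha_s>\epsilon\quad\text{implies}\quad\varrho_s\ge r_s+\alpha_s .
\end{equation}

We drive the radial processes from all starting radii by the same linear Brownian motion $\xi_1$. Until they reach $a/2$, they agree with the flow
\[
Z_s(x)=x+\xi_1(s)+\int_0^s\frac{d-1}{2\max\{Z_\sigma(x),a/2\}}\,d\sigma,\qquad x\in\R.
\]
The drift is bounded, Lipschitz and nonincreasing. So $Z_s$ is an increasing bijection of $\R$, the slopes of $Z_s^{-1}$ lie in $[1,C_1]$, and $|Z_s^{-1}(y)-y+\xi_1(s)|\le C$. For $S\subset[0,t]$ let
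\[
M=\sup_{s\le t}Z_s^{-1}(r_s),\qquad G_S=\sup_{s\le t}Z_s^{-1}\big(r_s+\alpha_s\1_S(s)\big)-M .
\]
Then $M\ge a$, and each moment of $M$ is bounded by a constant. The radial process started at $x$ goes below $r_s$ at some time exactly when $x<M$. Hence
\begin{align*}
\Q\big(|X_s|\ge r_s\text{ for all }s,\ |X_s|<r_s+\alpha_s\text{ for some }s\in S\big)
&=\vol(\B(0,1))\,\E[(M+G_S)^d-M^d]\\
&\ge c\,\E[G_S].
\end{align*}
Take $S=\{s\le2t/3:\alpha_s>\epsilon\}$. Lemma~\ref{lem:back} with $a'=a$ and \eqref{eq:alpha} give $\E[G_S]\le C\delta/\epsilon$. Since $G_{[0,2t/3]}\le\max\{C_1\epsilon,G_S\}$, we get $\P(G_{[0,2t/3]}>C_1\epsilon)\le C\delta/\epsilon^2$ for all $\epsilon>0$. Consequently
\[
\|G_{[0,2t/3]}\|_{L^{3/2}}\le C\sqrt\delta .
\]
Lemma~\ref{lem:back} applied to $(D_{t-s})$ gives a second point $z'$. Define $\alpha'$ and $G'$ from $z'$, using the same flow. Since $\Q$ is reversible, the same argument gives $\|G'_{[t/3,t]}\|_{L^{3/2}}\le C\sqrt\delta$.

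We now compare the two centers. By the triangle inequality, $\max\{\alpha_s,\alpha'_s\}\ge c\min\{1,|z-z'|\}$ for every $s$. With probability at least $c$, we have $|\xi_1|\le1$ outside $[t/3,2t/3]$ while $\xi_1(t/2)$ is so negative that $M=\sup_{t/3\le s\le2t/3}Z_s^{-1}(r_s)$. On this event,
\[
G_{[0,2t/3]}+G'_{[t/3,t]}\ge c\min\{1,|z-z'|\}.
\]
So $|z-z'|\le C\sqrt\delta$, and therefore $\alpha_s\le\alpha_s'+C\sqrt\delta$. It follows that $G=G_{[0,t]}$ satisfies $\|G\|_{L^{3/2}}\le C\sqrt\delta$.

Let $\B(0,r_s^-)$ have the volume of $D_s\cap\B(z,r_s)$. Then $r_s-r_s^-\le C\alpha_s$. The sausage of the sets $D_s\cap\B(z,r_s)$ lies in both $W$ and $z+W^*$. Applying Lemma~\ref{lem:comp} to these sets gives
\begin{equation}\label{eq:loss}
\E[\vol((z+W^*)\setminus W)]\le\Q\big(|X_s|<r_s\text{ for some }s,\ |X_s|\ge r_s^-\text{ for all }s\big).
\end{equation}
If $Z_s^{-1}(r_s)>M-\epsilon$, then $\alpha_s\le G+\epsilon$. Hence $\sup_sZ_s^{-1}(r_s^-)\ge M-C_2G$.

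Suppose that $C_2G<a/4$ and $M-a/2<x<M-C_2G$. Then $Z_s(x)<r_s^-$ for some $s$. Moreover $Z_s(x)>a/2$ for all $s$, because $Z_s(M)\ge a$ and $Z_s$ is $1$-Lipschitz. Radial processes started below $x$ cannot cross this trajectory, so they also go below $r^-_s$. Thus only starting radii in $[M-C_2G,M]$ contribute to \eqref{eq:loss}. If $C_2G\ge a/4$, we use that only radii in $[0,M]$ contribute. In both cases the corresponding volume is at most $CM^dG$. By H\"older's inequality, \eqref{eq:loss} is at most $C\sqrt\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:equal}}]
If $D_s\subset\B(z,\bar r_s)$ for all $s$, then $W\subset z+W^*$ by continuity of $\xi$. Since $\delta\geq 0$, we get $\delta=0$.

Conversely, let $\delta=0$. Take $a=\min\{r_0,r_t\}$, $b=\sup r_s$ and $z$ from Lemma~\ref{lem:far}. Fix $s\le2t/3$ and let $a'=r_s$. The function $\bar r$ is upper semicontinuous. So if $\varrho_s>\bar r_s$, the event in Lemma~\ref{lem:back} contains a nonempty open set of paths and has positive measure, a contradiction. Thus $\varrho_s\le\bar r_s$ for every $\epsilon>0$. As $D_s$ is open, this gives $D_s\subset\B(z,\bar r_s)$.

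By time reversal there is $z'$ such that $D_s\subset\B(z',\bar r_s)$ for all $s\ge t/3$. Let $r=\sup_{t/3<s<2t/3}r_s$. Then $\B(z,r)\cap\B(z',r)$ contains sets whose volumes are arbitrarily close to $\vol(\B(0,r))$. Hence $z=z'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

Here $r_s=1$ and constants depend only on $d$. Let $S_\sigma$ be the semigroup of Brownian motion killed on hitting $\B(0,1)$, so that $T^B_{s,s+\sigma}g=1-S_\sigma(1-g)$. Let $p=1-v$. Put $\gamma(s)=s^{-1/2}$ if $s\le1$ or $d=1$. For $s\ge1$, put $\gamma(s)=(1+\log s)^{-1}$ if $d=2$ and $\gamma(s)=1$ if $d\ge3$. We use the classical survival estimate (see for instance \cite{BMR})
\begin{equation}\label{eq:surv}
c\,(r-1)\gamma(s)\le p(s,r)\le C(r-1)\gamma(s)\qquad\text{for }0\le r-1\le4\min\{1,\sqrt s\}.
\end{equation}

\begin{lemma}\label{lem:kernel}
For $r'\ge1$, the function $\psi=S_\sigma\1_{\{|x|>r'\}}$ is radial and nondecreasing. If $h^2\le1/20$, $\sigma\in[h^2/4,16h^2]$ and $r'\le1+h$, then $\psi_r\ge c/h$ on $[1,1+h]$.
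\end{lemma}

\begin{proof}[\textbf{Proof}]
Drive two radial processes, started at $x_1<x_2$, by the same noise. They stay ordered, which gives monotonicity. Now let $1\le x_1<x_2\le1+h$. With probability at least $c$, the lower process reaches $1$ by time $\sigma/2$. At that moment the gap lies in $[c(x_2-x_1),h]$, since the drift is Lipschitz and nonincreasing on $[1,\infty)$. By \eqref{eq:surv} and Harris' inequality, the upper process then survives until time $\sigma$ and ends above $1+h$ with probability at least $c(x_2-x_1)/h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:uniform}}]
We apply Proposition~\ref{prop:local} on successive time windows. After each window we add a small part of the gain to the reference solution, so that the gains accumulate.

Let $N=20\lceil t\rceil$ and $\ell=t/N$. Put $t_j=2^j\ell$ for $j\le0$ and $t_j=(j+1)\ell$ for $j\ge0$. For the integers $j$ with $t_{j+4}\le t$, define
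\[
h_j^2=t_{j+1}-t_j,\qquad I_j=[t_j,t_{j+2}],\qquad J_j=[t_{j-1},t_{j+3}],\qquad a_j=h_j^{-2}\A(I_j)\le C .
\]
Note that $h_j$ is comparable to $\min\{1,\sqrt{t_j}\}$. Let $\lambda_j=h_j\gamma(t_j)$ and $\lambda_*=\min\{1,\sqrt t\}\gamma(t)$. Then $\lambda_j\ge c\lambda_*$ and $\lambda_*\gamma(t)=\kappa(t)/t$.

Fix a smooth nonzero $\phi:\R\to[0,1]$ supported in $(0,1)$, and let $\phi_j(x)=\phi((|x|-1)/h_j)$. Let $\mathcal J$ be a finite set of indices that differ pairwise by at least $6$. For a small constant $\epsilon>0$ and $j\in\mathcal J$, define
\[
V_j(s)=v(s)+\epsilon\lambda_*\sum_{i\in\mathcal J,\ i<j}a_i\,S_{s-t_{i+4}}\phi_i,\qquad s\ge t_{j-2}.
\]

\emph{Regularity of $V_j$.}
We first show that $\sum_iS_{s-t_{i+4}}\phi_i\le C$. This sum is at most the expected number of $i$ for which the killed motion is alive and within distance $h_i$ of the ball at time $s-t_{i+4}$. Each time this happens, the motion is killed within a further time $h_i^2$ with probability at least $c$. That is before the next of these times, and the bound follows.

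By \eqref{eq:surv}, $p\le C\lambda_j$ on $[t_{j-2},t_{j+4}]\times[1,1+2h_j]$. Both $p$ and $V_j-v$ solve the heat equation and vanish at $r=1$. The boundary estimates for the heat equation, rescaled by $h_j$, therefore give
\[
|\partial_s^k\partial_r^lp|\le C_{k,l}\lambda_jh_j^{-2k-l},\qquad|\partial_s^k\partial_r^l(V_j-v)|\le C_{k,l}\,\epsilon\lambda_jh_j^{-2k-l}
\]
on $[t_{j-1},t_{j+4}]\times[1,1+h_j]$. Next write $p(s)=S_\sigma p(s-\sigma)$ with $\sigma=h_j^2/4$. The function $p(s-\sigma)$ is a mixture of indicators $\1_{\{|x|>r'\}}$. So Lemma~\ref{lem:kernel} and \eqref{eq:surv} give $p_r\ge c\,p(s-\sigma,1+h_j)/h_j\ge c\lambda_j/h_j$ on the same set. For small $\epsilon$ it follows that
\begin{equation}\label{eq:slope}
-\partial_rV_j\ge c\lambda_j/h_j\qquad\text{on }[t_{j-1},t_{j+4}]\times[1,1+h_j].
\end{equation}
Let $\lambda$ be a small constant multiple of $\lambda_j$. Then $V_j(s,R)=1-\lambda\tau$ defines a function $R(s,\tau)\in[1,1+h_j]$ on $J_j\times[0,4]$. It satisfies (b) with $h=h_j$ and $K$ depending only on $d$.

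\emph{The induction.}
We show by induction over $j\in\mathcal J$ that, for $s\in[t_{j-2},t]$, the function $V_j(s)$ is symmetric decreasing and $u(s)\succeq V_j(s)$. This holds for the smallest $j$, since then $V_j=v$.

Assume it for $j$. Proposition~\ref{prop:local}(ii) applies on $I_j\subset J_j$ with $\theta=1$ and $\tau_-=0$. Since $D_s\subset E(s,0)$ and $\vol(D_s\triangle\B(z,1))=2\,\vol(D_s\setminus\B(z,1))$, it gives $a_j\le C\Theta$. So for some $s\in J_j$,
\[
\int_1^{1+h_j}\big(H_{u(s)}-H_{V_j(s)}\big)(r)\,dr\ge c\lambda_jh_j^2a_j .
\]
Let $\sigma=t_{j+4}-s\in[h_j^2,16h_j^2]$. For $r'\in[1,1+h_j]$, Lemma~\ref{lem:comp}, \eqref{eq:pair} and Lemma~\ref{lem:kernel} give
\[
\big(H_{u(t_{j+4})}-H_{V_j(t_{j+4})}\big)(r')\ge\int\big(u(s)^*-V_j(s)\big)\,S_\sigma\1_{\{|x|>r'\}}\ge c\lambda_jh_ja_j .
\]
The left side is constant for $r'\le1$ and nonnegative for all $r'$. On the other hand, $\phi_j$ vanishes for $|x|\ge1+h_j$ and $\int\phi_j\le Ch_j$. If $\epsilon$ is small, then $V_j(t_{j+4})+\epsilon\lambda_*a_j\phi_j$ is symmetric decreasing by \eqref{eq:slope}, and
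\[
u(t_{j+4})\succeq V_j(t_{j+4})+\epsilon\lambda_*a_j\phi_j .
\]
Lemma~\ref{lem:comp} propagates this to all later times, which completes the induction.

After the last index of $\mathcal J$, we compare total masses at time $t$. By \eqref{eq:surv},
\[
\delta\ge\epsilon\lambda_*\sum_{j\in\mathcal J}a_j\int S_{t-t_{j+4}}\phi_j\ge\epsilon\lambda_*\sum_{j\in\mathcal J}a_j\int\phi_j\,p(t)\ge c\lambda_*\gamma(t)\sum_{j\in\mathcal J}h_j^2a_j .
\]
Splitting the indices into residue classes modulo $6$, we obtain
\begin{equation}\label{eq:windows}
\sum_j\A(I_j)\le C\,\frac{t}{\kappa(t)}\,\delta .
\end{equation}

\emph{Joining the windows.}
Let $z_j$ attain the infimum in $\A(I_j)$, and let $b_j=\vol(\B(z_j,1)\triangle\B(z_{j+1},1))$. Since $|I_j\cap I_{j+1}|\ge h_j^2$, we have $b_j^2\le C(a_j+a_{j+1})$. By Cauchy--Schwarz,
\[
\sum_{j<0}2^j\Big(\sum_{i=j}^{-1}b_i\Big)^2\le C\sum_{i<0}2^ib_i^2 .
\]
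Using the center $z_0$ on all of $[0,2\ell]$, we get $\A([0,2\ell])\le C\sum_{j\le0}\A(I_j)$. Together with \eqref{eq:windows} and time reversal, this gives
\[
\sum_{k=0}^{N-2}\A([k\ell,(k+2)\ell])\le C\,\frac t{\kappa(t)}\,\delta .
\]
For an integer $0\le i<t$, the interval $[i,i+2]\cap[0,t]$ is covered by a bounded number of consecutive intervals $[k\ell,(k+2)\ell]$. Comparing centers on the overlaps as above bounds $\sum_i\A([i,i+2]\cap[0,t])$ by a constant times the last sum. Finally, the intervals of $\mathcal P$ with left endpoint in $[i,i+1)$ are disjoint subsets of $[i,i+2]$, and $\A$ is superadditive. This proves the theorem.
\end{proof}

\section{Proof of Propositions~\ref{prop:sharp} and~\ref{prop:dom}}\label{sec:examples}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sharp}}]
Let $f$ equal $0$ on $[0,t/3]$, equal a unit vector $e_1$ on $[2t/3,t]$, and be linear in between. Take $D_s=\B(\epsilon f(s),1)$ with $0<\epsilon\le1$. By the Cameron--Martin formula, $\E[\vol(W)]$ is a smooth even function of $\epsilon$. Hence $\delta\le C\epsilon^2$. For a fixed interval $I\subset[t/3,2t/3]$ we have $\vol(D_s\triangle\B(z,1))\ge c\epsilon$ on at least half of $I$, whatever $z$ is. So the exponent in Theorem~\ref{thm:uniform} is optimal.

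For Theorem~\ref{thm:main}, fix $z$. By time reversal and translation we may assume that $|z|\ge\epsilon/2$. With probability at least $c$, the path $\xi$ stays within distance $1/4$ of the line $\R z$ and satisfies $\xi(s)\cdot z\le-3|z|$ for all $s\ge t/3$. On this event, consider a line parallel to $z$ within distance $1/2$ of the origin. It meets $W^*$ in an interval of length at least $1$, and it contains no point of $W$ beyond this interval in the direction of $z$. Therefore $\E[\vol((z+W^*)\setminus W)]\ge c\epsilon$.

For the last claim, let $D\subset\B(0,2)$ be the union of the two balls of radius $2^{-1/d}$ centered at $\pm e_1$. For $t\le1$ we have $\delta\le\E[\vol(W)]-\vol(D)\le C\sqrt t$. For $t\ge1$, $\delta$ is at most the difference between the expected volumes of the sausages of radii $2$ and $1$. This difference equals $2$ if $d=1$ and is $O(t)$ if $d\ge3$. If $d=2$ it is $O(t/\log^2t)$, because both volumes are $2\pi t/\log t+O(t/\log^2t)$ by \cite{Spitzer}.
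\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:dom}}]
First let $d\ge2$ and $t=1$, and write $\omega=\vol(\B(0,1))$. Let $D_0=\B(0,1)$. Let $D_1=\{1/2<|x|<R\}$ have volume $\omega$, so that $R>1$. For $0<s<1$ let $D_s=\B(0,\epsilon)$. The Brownian path has zero volume. So as $\epsilon\to0$, $\vol(W)$ and $\vol(W^*)$ converge a.s.\ to
\[
Y=\vol(D_0\cup(\xi(1)+D_1))\qquad\text{and}\qquad Y^*=\vol(D_0\cup\B(\xi(1),1)).
\]
Both are at most $2\omega$, and
\[
\P(Y=2\omega)=\P(|\xi(1)|\ge1+R)<\P(|\xi(1)|\ge2)=\P(Y^*=2\omega).
\]
Choose $\alpha<2\omega$ close to $2\omega$ and not an atom of $Y$ or $Y^*$. Then take $\epsilon$ small.

Now let $d=1$ and $t=3$. Take $D_s=\B(\frac n2\1_{(1,2]}(s),1)$ with $n$ large. Then $\vol(W)\le nF(\xi/n)+6$, where $F$ is the continuous functional
\[
F(g)=\vol\big(g[0,1]\cup(g[1,2]+\tfrac12)\cup g[2,3]\big).
\]
If $\int_0^3g'^2\le3$, then $F(g)\le\int_0^3|g'|\le3$. Equality would force $g$ to have constant slope $\pm1$ on each of the three unit intervals. But then $g[1,2]+\frac12$ overlaps one of the other two images in an interval of length $\frac12$. So $F(g)<3$.

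The sublevel sets of the energy are compact, so for some $\eta>0$ the infimum of $\frac12\int g'^2$ over $\{g(0)=0,\ F(g)\ge3-\eta\}$ exceeds $3/2$. By Schilder's theorem, $\P(\vol(W)\ge3n)\le e^{-(3/2+c)n^2}$ for large $n$. On the other hand,
\[
\P(\vol(W^*)\ge3n)\ge\P(\xi(3)\ge3n)=e^{-(3/2+o(1))n^2}.\qedhere
\]
\end{proof}

\section{Concluding Remarks and Questions}\label{sec:conclusion}

\begin{enumerate}
\item In the detection problem of \cite{PSSS}, a target follows a path $f$ among a Poisson cloud of Brownian particles of intensity $\mu$ and detection radius $1$. It is undetected up to time $t$ with probability $\exp(-\mu\,\E[\vol(W)])$, where $D_s=\B(f(s),1)$. By Theorem~\ref{thm:equal}, constant paths are the only optimal strategies. By Theorem~\ref{thm:uniform}, the probability for $f$ is at most $\exp\big(-c\mu\frac{\kappa(t)}t\sum_{I\in\mathcal P}\A(I)\big)$ times the optimal one.

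\item Proposition~\ref{prop:dom} leaves room for a weaker comparison of distributions, which we could neither prove nor disprove. Is $\E[e^{-\mu\,\vol(W)}]\le\E[e^{-\mu\,\vol(W^*)}]$ for every $\mu>0$? Also, both of our counterexamples use sets that change with time. Does stochastic domination hold when $D_s$ does not depend on $s$?

\item Our proofs use the coarea formula and the continuity of paths. Do the inequalities of \cite{DSS} have a quadratic remainder for rotationally invariant stable processes?
\end{enumerate}

\end{document}
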